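\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Arakelov inequalities in characteristic $p$]
{Arakelov inequalities in characteristic $p$: ordinary fibrations and pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every positive characteristic, the Arakelov inequality fails
for generically ordinary semistable fibrations with nonzero Kodaira--Spencer
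class, by a factor growing linearly with the genus. This settles a case left
open by Sun and Xu. In odd characteristic we also construct semistable
fibrations over $\pp^1$ with slope arbitrarily close to $12$. Finally, in any
characteristic, the separable degree of a uniruling of the stack $\mbar_g$
must tend to infinity with $g$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{Arakelov inequality} for families of
curves in characteristic $p$. In particular, we decide whether it can be
saved by assuming that the general member of the family is ordinary.

Let us first recall the situation over $\cc$. Let $f:X\to B$ be a
non-isotrivial semistable fibration of genus $g\ge2$ over a curve of genus $b$,
with $s$ singular fibres and $\delta$ nodes in all. Put
$\lambda=\deg f_*\omega_{X/B}$ and $\kappa=\omega_{X/B}^2$. The Arakelov
inequality (see \cite{Fa} \cite{De}) is
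\begin{equation} \label{e:arakelov}
  \lambda\le\frac g2\,(2b-2+s).
\end{equation}
When $B=\pp^1$ we call $f$ a \emph{pencil}. For pencils, the Miyaoka--Yau
inequality and the classification of ruled surfaces also give
\begin{equation} \label{e:pencil}
  \kappa<9\lambda, \quad\text{or equivalently}\quad 3\lambda<\delta .
\end{equation}

In characteristic $p$, a Frobenius base change multiplies $\lambda$, $\kappa$
and $\delta$ by $p$ and does not change $g$, $b$ or $s$. In \eqref{e:arakelov}
one must therefore assume that the Kodaira--Spencer class is nonzero. Under this
assumption Szpiro \cite{Sz} proved
\begin{equation} \label{e:szpiro}
  \kappa\le 4g(g-1)(2b-2+s),
\end{equation}
whose constant is quadratic in $g$. It is natural to hope for the linear
constant when the generic fibre is ordinary. Such fibrations were studied by
Jang \cite{Ja}, whose counterexamples to the Miyaoka--Yau inequality are
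Frobenius pull-backs and so have zero Kodaira--Spencer class. Recently Sun and Xu
\cite{SX} obtained \eqref{e:arakelov} under a Hodge--Witt hypothesis on $X$.
For generically ordinary fibrations with nonzero Kodaira--Spencer class they point
out that the logarithmic Higgs bundle can be unstable, so that the usual proof
breaks down, and they leave the inequality itself open.

Our main result, Theorem~\ref{t:ordinary}, is that the inequality is false in
this case. For every $p$ there are such fibrations, of arbitrarily large genus, with
\[
  \lambda>\frac{g^2}{64}\,(2b-2+s).
\]
The construction is a variant of those of Kodaira and Atiyah \cite{Ko}
\cite{At}. We take cyclic covers of a fixed curve $C$ branched at a moving point
and at its Frobenius image. The first point keeps the Kodaira--Spencer class
nonzero, and the second makes $\lambda$ large. The two collide exactly at the
rational points of $C$. What is needed is thus an ordinary curve of small genus
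with very few rational points, but at least one.

The inequality \eqref{e:pencil} is of a different nature, since it is
insensitive to Frobenius base change. Surfaces with large $c_1^2/c_2$ are well
known \cite{Sz} \cite{Ur}, but a Lefschetz pencil of high degree on a fixed
surface has slope $\kappa/\lambda$ close to $6$. We show in
Theorem~\ref{t:pencil} that, for odd $p$, the slopes of pencils are nevertheless
dense in $[8,12]$. So no bound $\lambda\le c\,\delta$ holds with $c$ independent
of $g$.

Our interest in \eqref{e:pencil} comes from the question of whether the moduli
space of curves of large genus can be uniruled in characteristic $p$. General
type \cite{HM} is no obstruction to inseparable unirulings; see \cite{Sa} for
the case of pointed curves of genus one. By the work of Bakker and Grushevsky
\cite{BG}, a bound $\lambda\le c\,\delta$ would have excluded all semistable
pencils through a general curve of large genus. We do not settle this question.
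What we prove, in Theorem~\ref{t:general}, is that a uniruling of the stack
$\mbar_g$ has separable degree at least a constant times $\log g$, uniformly in
$p$.

\section{Semistable fibrations}

Here we fix the notation and prove two lemmas which both constructions use.

\subsection{Preliminaries on numerical invariants}
Our reference for the following facts is \cite{Sz}.

\begin{convention}
The ground field $k$ is algebraically closed of characteristic $p>0$. A
\emph{semistable fibration} $f:X\to B$ is a morphism from a smooth projective
surface to a smooth projective curve, with smooth generic fibre of genus
$g\ge2$, whose fibres are connected nodal curves containing no $(-1)$-curves.
We write $\omega=\omega_{X/B}$, and $F$ for the class of a fibre.
\end{convention}

The invariants of $f$ and $X$ are related by $12\lambda=\kappa+\delta$ and
\begin{equation} \label{e:chern}
  K_X^2=\kappa+8(g-1)(b-1),\qquad c_2(X)=\delta+4(g-1)(b-1).
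\end{equation}
If $f$ is not isotrivial, then $\omega$ is nef and $\kappa>0$. The numbers
$\lambda,\kappa,\delta$ are the degrees of the classes of the same names under the
classifying map $B\to\mbar_g$.

On the generic fibre $X_\eta$ there is an exact sequence
\begin{equation} \label{e:ks}
  0\to\so_{X_\eta}\to\Omega_X|_{X_\eta}\to\omega_{X_\eta}\to0 .
\end{equation}
Its extension class is the \emph{Kodaira--Spencer class}. It vanishes if and only
if the classifying map has zero differential, that is, factors through the
relative Frobenius of $B$. We call $f$ \emph{generically ordinary} if the geometric
generic fibre has $p$-rank $g$.

\subsection{Two lemmas}

\begin{lemma} \label{l:ks}
Suppose that the stable model of $f$ has a node with local equation $xy=t^m$,
where $t$ is a local parameter on $B$ and $p\nmid m$. Then the Kodaira--Spencer
class is nonzero.
\end{lemma}

\begin{proof}
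The smoothing parameter of the node is a local coordinate on $\mbar_g$. Its
pull-back to $B$ vanishes to order $m$, and hence has nonzero differential.
\end{proof}

\begin{lemma} \label{l:root}
Let $B$ and $C$ be smooth projective curves of positive genus and let $\ell\ne p$ be
a prime. Let $M$ be a line bundle on $B\times C$ whose degree on the fibres over $B$
is divisible by $\ell$. Then $M$ becomes an $\ell$-th power after $B$ is replaced by
a connected finite \'etale cover.
\end{lemma}

\begin{proof}
Write the fibre degree as $\ell e$. Pull back the \'etale cover
$\ell:\Pic^e(C)\to\Pic^{\ell e}(C)$ along the map $B\to\Pic^{\ell e}(C)$ defined by
$M$, and replace $B$ by a component. A Poincar\'e bundle now gives a line bundle $L$
such that $M\otimes L^{-\ell}$ is pulled back from a line bundle on $B$. After a
further \'etale cover of degree $\ell$, the latter has degree divisible by $\ell$ and
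is therefore an $\ell$-th power.
\end{proof}

\section{Generically ordinary fibrations}

Throughout this section $r\ge3$ is a power of $p$ and $q=r^2$.

\subsection{Ordinary curves with few points}
Put $v=y^r+y$. Let $C$ be the smooth projective curve over $\ff_q$ with affine
equation
\begin{equation} \label{e:curve}
 \begin{cases}
  w^2=\epsilon\,v(v-1) &\text{if $p$ is odd},\\
  w^2+w=\epsilon+1/v &\text{if $p=2$}.
 \end{cases}
\end{equation}
Here $\epsilon\in\ff_q$ is a non-square in the first case, and has absolute trace
$1$ in the second. Removing rational points by a quadratic twist is a familiar
device (see for instance \cite{HLT}). The point of this particular choice is that
the curve is also ordinary.

\begin{proposition} \label{p:curve}
The curve $C$ is ordinary of genus $\gamma=r-1$. The number $N$ of its
$\ff_q$-points is $2r$ if $p$ is odd and $r$ if $p=2$.
\end{proposition}

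\begin{proof}
View $C$ as a double cover of the $y$-line. The right side of \eqref{e:curve} is a
separable polynomial of degree $2r$ in the first case, and has exactly $r$ poles, all
simple, in the second. In both cases the genus is $r-1$.

On $\ff_q$ the function $v$ is the trace to $\ff_r$, so it takes each value in
$\ff_r$ exactly $r$ times. As an element of $\ff_q$, every element of $\ff_r$ is a
square, and has absolute trace $0$ if $p=2$. By the choice of $\epsilon$, there is
no rational point over any unbranched $y\in\pp^1(\ff_q)$, including $y=\infty$. The
rational points are thus the ramification points. They are given by $v\in\{0,1\}$
in the first case and by $v=0$ in the second.

Now work over $k$. Read as an equation in $v$ and $w$, \eqref{e:curve} defines a
rational curve $Q$ on which $v$ has two simple poles. The map $C\to Q$ is given by
$y^r+y=v$. It is Galois with a $p$-group of order $r$, totally ramified over the
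two poles and \'etale elsewhere. By the Deuring--Shafarevich formula \cite{Cr}, the
$p$-rank $\sigma$ of $C$ satisfies
\[
  \sigma-1=r(0-1)+2(r-1).
\]
Hence $\sigma=r-1=\gamma$.
\end{proof}

\subsection{The construction of the fibration}
Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Regard $C$ as a curve over $k$, and
let $\Phi:C\to C$ be its Frobenius endomorphism of degree $q$. Let $\Delta$ and
$\Gamma=\{(x,\Phi(x))\}$ be the diagonal and the graph of $\Phi$ in $C\times C$. Both
are sections of the first projection. Since $d\Phi=0$, they meet transversally at
$N$ points. Their normal bundles are $T_C$ and $\Phi^*T_C$, so
\[
  \Delta^2=-(2\gamma-2),\qquad \Gamma^2=-q(2\gamma-2).
\]

By Lemma~\ref{l:root} there are a connected \'etale cover $B\to C$ of the first
factor, of degree $n$ say, and a line bundle $L$ on $B\times C$ such that $L^\ell$ is
the pull-back of $\so(\Delta-\Gamma)$. Call the $nN$ points of $B$ above $C(\ff_q)$
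\emph{special}. Over a special point, $L$ restricts to an $\ell$-torsion line bundle
on $C$. Fix one special point $b_0$. After twisting $L$ by an $\ell$-torsion line
bundle pulled back from the second factor, we may assume that
\begin{equation} \label{e:trivial}
  L|_{\{b_0\}\times C}\cong\so_C .
\end{equation}

Let $Y$ be the blow-up of $B\times C$ at the $nN$ points where the preimages of
$\Delta$ and $\Gamma$ meet. Their strict transforms $Z_1$ and $Z_2$ are disjoint
sections of $Y\to B$, contained in its smooth locus. The exceptional curves cancel
in the pull-back of $\Delta-\Gamma$. Thus on $Y$ the bundle $L^\ell$ has a rational
section with divisor $Z_1-Z_2$. Extracting its $\ell$-th root and normalizing, we get
a cyclic cover
\[
  \pi:X\to Y ,
\]
totally ramified along $Z=Z_1+Z_2$ and \'etale elsewhere. Let $f:X\to B$ be the
induced map.

\begin{proposition} \textbf{(Fibres)} \label{p:fibres}
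The map $f$ is a semistable fibration of genus $g=\ell\gamma$, with $s=nN$ and
$\delta=\ell nN$. It is generically ordinary, and its Kodaira--Spencer class is
nonzero.
\end{proposition}

\begin{proof}
Near a point of $Z_i$, a local parameter $t$ of $B$ and a local equation $x$ of $Z_i$
are coordinates on $Y$, and the cover has the form $z^\ell=x^{\pm1}$. Hence $X$ is
smooth, and $f$ is smooth along $\pi^{-1}(Z)$. The fibre over a non-special point is a
cyclic cover of $C$ totally ramified at two points. It is smooth and connected, of
genus $\ell\gamma$.

Over a special point the fibre of $Y$ is $C\cup E$, where $E$ is the exceptional
curve. The sections $Z_i$ meet $E$ at two distinct points different from the node.
So $R=\pi^{-1}(E)$ is a smooth rational curve, and $C'=\pi^{-1}(C)$ is the \'etale
cyclic cover of $C$ defined by the restriction of $L$. These two curves meet in
$\ell$ nodes. As $R^2=-\ell$ and $C'$ has no rational component, $f$ is semistable
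with the stated values of $s$ and $\delta$.

By \eqref{e:trivial}, the curve $C'$ over $b_0$ is a disjoint union of $\ell$ copies
of $C$. This fibre is of compact type, with Jacobian $\operatorname{Jac}(C)^\ell$,
which is ordinary by Proposition~\ref{p:curve}. Ordinarity is an open condition on an
abelian scheme, so $f$ is generically ordinary.

If $\ell=3$ the singular fibres are stable, and their nodes have equation $xy=t$. If
$\ell=2$, contracting $R$ gives a node $xy=t^2$, and $p$ is odd. In both cases
Lemma~\ref{l:ks} applies.
\end{proof}

\begin{proposition} \textbf{(Degree)} \label{p:degree}
Put $P=(q+1)(2\gamma-2)+2N$. Then
\[
  \lambda=\frac{\ell^2-1}{12\,\ell}\,nP,\qquad 2b-2+s=n(2\gamma-2+N).
\]
\end{proposition}

\begin{proof}
The second formula holds because $B\to C$ is \'etale. On $Y$ we have
\[
  \omega_{Y/B}^2=-nN,\qquad Z_1^2=n(\Delta^2-N),\qquad Z_2^2=n(\Gamma^2-N).
\]
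Thus $Z^2=-nP$, and $\omega_{Y/B}\cdot Z=nP$ by adjunction. Since $\pi$ is tame,
$\omega$ is numerically equivalent to
$\pi^*\bigl(\omega_{Y/B}+(1-\ell^{-1})Z\bigr)$. Therefore
\[
  \kappa=\ell\bigl(-nN+(1-\ell^{-2})\,nP\bigr).
\]
Adding $\delta=\ell nN$ gives $12\lambda=(\ell-\ell^{-1})\,nP$.
\end{proof}

\subsection{Failure of the Arakelov inequality}
We can now prove our main result.

\begin{theorem} \label{t:ordinary}
For every prime $p$ there are generically ordinary semistable fibrations over $k$,
with nonzero Kodaira--Spencer class and arbitrarily large genus $g$, such that
\[
  \lambda>\frac{g^2}{64}\,(2b-2+s)>0 .
\]
They violate \eqref{e:arakelov} as soon as $g\ge32$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{p:curve}, \ref{p:fibres} and \ref{p:degree}. If $p$ is odd,
then $g=2(r-1)$, $P=2(r-1)(r^2-r+2)$ and $2b-2+s=4n(r-1)$. Hence
\[
  \frac{\lambda}{2b-2+s}=\frac{r^2-r+2}{16}>\frac{(r-1)^2}{16}=\frac{g^2}{64}.
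\]
If $p=2$, then $g=3(r-1)$, $P=2(r^3-2r^2+2r-2)$ and $2b-2+s=n(3r-4)$. Hence
\[
  \frac{\lambda}{2b-2+s}=\frac{4(r^3-2r^2+2r-2)}{9(3r-4)}
  >\frac{4(r-1)^2}{27}=\frac{4g^2}{243}>\frac{g^2}{64},
\]
where the first inequality amounts to $4r^2-5r-2>0$.
\end{proof}

\begin{remark}
In these examples $\delta\le3(2b-2+s)$, so that
\[
  \kappa>\Bigl(\frac{3g^2}{16}-3\Bigr)(2b-2+s).
\]
Szpiro's bound \eqref{e:szpiro} therefore has the correct order in $g$, even among
generically ordinary fibrations.
\end{remark}

\begin{remark}
The Kodaira--Spencer map of the family of Jacobians is nonzero as well. By Max
Noether's theorem it suffices to see that the geometric generic fibre is not
hyperelliptic. If it were, its hyperelliptic involution would be central, would
descend to the hyperelliptic involution $h$ of $C$, and would preserve the branch
locus $\{x,\Phi(x)\}$. For generic $x$ this forces $h(x)=\Phi(x)$, which is
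impossible since $\deg\Phi>1$.
\end{remark}

\section{Pencils of large slope}

In this section $p$ is odd.

\subsection{Surfaces with large Chern ratio}
The surfaces we need are Kodaira's double covers \cite{Ko}, pulled back by
Frobenius as in \cite{Sz}.

\begin{lemma} \label{l:surface}
Consider double covers $S\to Y$, branched along a nonempty smooth curve, where $Y$
is a product of two curves of genus at least $2$. The ratios $K_S^2/c_2(S)$ of such
surfaces include a dense subset of $[2,\infty)$.
\end{lemma}

\begin{proof}
Let $C$ be a curve of genus $3$ with a fixed-point-free involution $\iota$. Let
$\varphi:B\to C$ be a finite map of degree $n$ from a smooth curve of genus $b$. The
graphs of $\varphi$ and $\iota\varphi$ are disjoint; let $\Gamma\subset Y=B\times C$
be their union. An \'etale cover of $B$ does not change $n/(b-1)$. By
Lemma~\ref{l:root} we may therefore assume that there is a double cover $S\to Y$
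branched along $\Gamma$. We have
\begin{gather*}
  K_Y^2=16(b-1),\qquad c_2(Y)=8(b-1),\\
  \Gamma^2=-8n,\qquad K_Y\cdot\Gamma=4(b-1)+8n .
\end{gather*}
It follows that
\begin{align*}
  K_S^2&=2(K_Y+\Gamma/2)^2=40(b-1)+12n,\\
  c_2(S)&=2c_2(Y)+(K_Y+\Gamma)\cdot\Gamma=20(b-1).
\end{align*}
The ratio is $2+\frac{3n}{5(b-1)}$. Composing a double cover of $C$ with a power of
Frobenius realizes $n=2p^e$ and any $b\ge6$, for every $e\ge0$. The numbers
$2p^e/(b-1)$ are dense in $(0,\infty)$.
\end{proof}

\subsection{Pencils of small degree}
To make a pencil reflect the Chern ratio of the surface, its class must be small
compared with the canonical class. We arrange this by multiplication on an abelian
variety, as in Pardini's proof of the Severi inequality \cite{Par}.

\begin{theorem} \label{t:pencil}
Let $p$ be odd. Every number in $[8,12]$ is a limit of slopes $\kappa/\lambda$ of
semistable fibrations over $\pp^1_k$ with nonzero Kodaira--Spencer class. In
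particular, $\delta/\lambda$ can be arbitrarily small.
\end{theorem}

\begin{proof}
Take $S\to Y$ as in Lemma~\ref{l:surface}. Embed $Y$ in the product $J$ of the two
Jacobians, and fix a very ample divisor $H$ on $J$. For $m$ prime to $p$, let $Y_m$ be
a connected component of the preimage of $Y$ under multiplication by $m$. It is
\'etale over $Y$, of degree $d_m$ say. Let $\pi:S_m\to Y_m$ be the induced double
cover, with branch curve $\Gamma_m$. Put $A=\pi^*(2H|_{Y_m})$. Since $[m]^*H$ is
numerically equivalent to $m^2H$, as $m\to\infty$ we have
\begin{equation} \label{e:growth}
 \begin{gathered}
  K_{S_m}^2=d_mK_S^2,\qquad c_2(S_m)=d_mc_2(S),\\
  K_{S_m}\cdot A=O(d_m/m^2),\qquad A^2=O(d_m/m^4).
 \end{gathered}
\end{equation}

The linear system of $2H$ on $Y_m$ generates $2$-jets at every point. Having a
singularity worse than a node at a given point is therefore a condition of
codimension $4$. Being singular at a given point of $\Gamma_m$ has codimension $3$,
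and so has meeting $\Gamma_m$ there with multiplicity at least $3$. When the point
varies, each of these conditions still has codimension at least $2$, so a general
pencil has no such member. By Bertini's theorem its general member is smooth and
transverse to $\Gamma_m$, and its base locus is reduced and disjoint from $\Gamma_m$.

Pull this pencil back to $S_m$. Away from $\Gamma_m$ the map $\pi$ is \'etale. Over a
point of $\Gamma_m$ each member has formal equation $z^2=x$ or $z^2=x^2$. So all members
are nodal and the general one is smooth. They are connected because $A$ is ample. They
have no components of geometric genus zero, because $S_m$ is finite over a subvariety
of $J$. Blowing up the $A^2$ base points, we obtain a fibration $X\to\pp^1$ with smooth
total space and stable fibres. Its Kodaira--Spencer class is nonzero by
Lemma~\ref{l:ks}, as $\delta>0$ by the formula below.

Here $2g-2=(K_{S_m}+A)\cdot A$, and \eqref{e:chern} gives
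\[
  \kappa=K_{S_m}^2-A^2+8(g-1),\qquad \delta=c_2(S_m)+A^2+4(g-1).
\]
By \eqref{e:growth}, $\kappa/\delta$ tends to $\rho=K_S^2/c_2(S)$. Hence
$\kappa/\lambda$ tends to $12\rho/(\rho+1)$, and Lemma~\ref{l:surface} finishes the
proof.
\end{proof}

\section{Pencils through a general curve}

We now allow any $p$, and ask whether a pencil can contain a general curve of large
genus.

\subsection{Divisors of small degree}
The following is a quantitative form of the instability argument used in \cite{Sz}.

\begin{proposition} \label{p:small}
Let $f:X\to\pp^1$ be a semistable fibration with nonzero Kodaira--Spencer class and
$\kappa>16\delta$. Then $\Omega_X|_{X_\eta}$ is unstable. Its destabilizing line
subbundle maps isomorphically onto $\omega_{X_\eta}(-D_\eta)$, where $D_\eta$ is an
effective divisor with
\[
  0<\deg D_\eta\le(2g-2)\sqrt{\delta/\kappa}.
\]
\end{proposition}

\begin{proof}
Let $\Fr$ be the absolute Frobenius. Suppose that all the bundles $\Fr^{e*}\Omega_X$
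are semistable on $X_\eta$. Bogomolov's inequality holds for sheaves which are strongly
semistable with respect to a nonzero nef class \cite[Theorem~3.2]{La}. Applied to $F$
it gives $K_X^2\le4c_2(X)$. By \eqref{e:chern} we get $\kappa\le4\delta$, which is
excluded.

So let $e\ge0$ be minimal such that $\Fr^{e*}\Omega_X$ is unstable on $X_\eta$. Let
$M\subset\Fr^{e*}\Omega_X$ be the saturated invertible subsheaf extending the
destabilizing subbundle. Since $M\cdot F>p^e(g-1)$, the sequence \eqref{e:ks} shows
that $M\to\omega^{p^e}$ is nonzero. Thus $M=p^e(\omega-D)$ for an effective
$\qq$-divisor $D$, and $D\cdot F=x(2g-2)$ with $0\le x<1/2$.

The quotient by $M$ is torsion free, and $K_X=\omega-2F$. Hence
$c_2(X)\ge(\omega-D)\cdot(D-2F)$, which by \eqref{e:chern} says
\[
  \delta\ge\omega\cdot D-D^2+2D\cdot F .
\]
As $(D-x\omega)\cdot F=0$, the Hodge index theorem gives
$D^2\le2x\,\omega\cdot D-x^2\kappa$. Since $\omega$ is nef, we conclude that
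\begin{equation} \label{e:x}
  \delta\ge(1-2x)\,\omega\cdot D+x^2\kappa\ge x^2\kappa .
\end{equation}
In particular $x<1/4$.

Suppose that $e\ge1$, and restrict to the geometric generic fibre. By the minimality of
$e$ and Cartier descent, $M$ is not preserved by the canonical connection. Its second
fundamental form is then nonzero. So the degree of $M$ exceeds that of the quotient by
at most $2g-2$, that is, $p^e(1-2x)\le1$. This gives $x\ge1/4$, a contradiction.

Thus $e=0$, and the upper bound follows from \eqref{e:x}. Finally $D_\eta\ne0$ because
\eqref{e:ks} does not split.
\end{proof}

\subsection{Preliminaries on the generic curve}

\begin{lemma} \label{l:slope}
There is a constant $c_1>0$ such that, for all large $g$ and in every characteristic,
the class $\kappa-\tau\delta$ on $\mbar_g$ is $\qq$-effective for some rational
$\tau\ge c_1(\log g)^2$.
\end{lemma}

\begin{proof}
The stack is smooth and proper over $\zz$, so by semicontinuity it is enough to work
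over $\cc$. Bakker and Grushevsky \cite[Section~2]{BG} show that
$\kappa-c_0(\log g)^2\delta_0$ is pseudo-effective for large $g$, with an absolute
constant $c_0>0$. We have to bring in the separating boundary divisors.

Since $\kappa=12\lambda-\delta$ and $\lambda$ is big, there is an effective
$\qq$-divisor without boundary components, of class $\lambda-\sum b_i\delta_i$, with all
$b_i\ge0$ and $b_0\ge T:=c_0(\log g)^2/13$. We may assume $T\ge1$. For $1\le i\le g/2$,
restrict this divisor to $\mbar_{i,1}$ by attaching a fixed general pointed curve of
genus $g-i$. It follows that $\lambda+b_i\psi-b_0\delta_0$ is effective there. Following
\cite{Pan}, intersect with $\psi^{3i-3}$. The class $\psi$ is nef, and the integrals of
$\psi^{3i-3}$ against $\psi$, $\lambda$ and $\delta_0$ are in the ratio
$1:i(i+4)/5:12i$. Hence
\[
  b_i\ge i\Bigl(12T-\frac{i+4}5\Bigr)\ge T\qquad\text{for } 1\le i\le5T .
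\]
On the other hand, Moriwaki's class
$(8g+4)\lambda-g\delta_0-\sum_{i\ge1}4i(g-i)\delta_i$ is pseudo-effective \cite{Mo}, and
hence so is $\lambda-\sum_{i\ge1}(i/5)\delta_i$. Adding the two classes, we see that
$2\lambda-T\delta$ is pseudo-effective. Therefore
$12\lambda-4T\delta=\kappa-(4T-1)\delta$ is big.
\end{proof}

For $g\ge3$ let $K_g$ be the function field of $\mbar_g$ over $k$, and let
$\mathcal{C}$ be the generic curve over $K_g$.

\begin{lemma} \label{l:points}
Let $\nu$ be the separable degree over $K_g$ of a closed point of $\mathcal{C}$. Then
$\nu\ge(g-3)/2$, and $\nu$ is divisible by the prime-to-$p$ part of $2g-2$.
\end{lemma}

\begin{proof}
The group $\Pic(\mathcal{C})$ is generated by the canonical class in every
characteristic \cite{Sc}. Over $\overline{K}_g$ we therefore have a linear equivalence
\begin{equation} \label{e:relation}
  m(y_1+\dots+y_\nu)\sim a\,\omega ,
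\end{equation}
where $m$ is a power of $p$ and $a\ge1$. Comparing degrees gives the second assertion.

For the first, specialize $\mathcal{C}$ over a discrete valuation ring to a chain of
elliptic curves $E_1,\dots,E_g$. Enlarging the residue field, we may choose the chain so
that, for $1<i<g$, the two nodes $u_i,u_i'$ on $E_i$ do not differ by a torsion point.
After a finite base change, \eqref{e:relation} holds over the fraction field and the
$y_j$ extend to sections of the minimal regular model. Its special fibre is again a
chain, with rational curves inserted between the $E_i$. The line bundle
$M=\so(m\sum y_j)\otimes\omega^{-a}$ is associated with a vertical divisor.

Suppose that $1<i<g$ and that no section meets $E_i$. Let $n_i$ be the number of sections
meeting the part of the chain before $E_i$, which is attached at $u_i$. The degree of $M$
on that part is $\alpha=mn_i-a(2i-3)$. Computing $M|_{E_i}$ from the definition and from
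the vertical divisor gives
\[
  -a(u_i+u_i')\sim-\alpha u_i+(\alpha-2a)u_i' .
\]
As $u_i-u_i'$ is not torsion, $\alpha=a$, that is, $mn_i=a(2i-2)$.

This cannot hold for both $i$ and $i+1$ with $n_i=n_{i+1}$. So for $2\le i\le g-2$ some
section meets the subchain from $E_i$ to $E_{i+1}$. There are $\lfloor g/2\rfloor-1$
disjoint such subchains.
\end{proof}

\subsection{Unirulings of the moduli stack}
By a \emph{uniruling} of $\mbar_g$ we mean a dominant morphism $u:\pp^1\times V\to\mbar_g$
to the stack, where $V$ is a variety of dimension $3g-4$. Let $\deg_s u$ be the separable
degree of $k(\pp^1\times V)$ over $K_g$.

\begin{theorem} \label{t:general}
There are constants $c>0$ and $g_0$, independent of $p$, such that for $g\ge g_0$ every
uniruling $u$ of $\mbar_g$ over $k$ satisfies
\[
  \deg_s u\ge c\log g .
\]
If moreover $g-1$ is a prime different from $p$, then $g-1$ divides $\deg_s u$.
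\end{theorem}

\begin{proof}
Let $K$ be the perfect closure of $k(V)$. Then $u$ gives a non-isotrivial family of stable
curves over $\pp^1_K$. If its Kodaira--Spencer class vanishes, it descends along Frobenius,
and this divides the positive integer $\kappa$ by $p$. After finitely many steps we reach
a family over a projective line with nonzero Kodaira--Spencer class. The function field
$K'$ of this line is algebraic over $K_g$, of separable degree $\deg_s u$, and the generic
fibre is $\mathcal{C}_{K'}$.

Let $X\to\pp^1$ be the minimal regular model over $\overline{K}$. Its generic point does not
map into the divisor of Lemma~\ref{l:slope}, so $\kappa\ge\tau\delta$. For large $g$ we have
$\tau>16$, and Proposition~\ref{p:small} applies. The sequence \eqref{e:ks} is defined over
$K'$, and the Harder--Narasimhan filtration commutes with extension of the ground field
\cite[Theorem~1.3.7]{HL}. Hence $\mathcal{C}_{K'}$ carries a nonzero effective divisor of
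degree at most $(2g-2)/\sqrt{\tau}$.

Choose a closed point in its support, and let $\nu'$ be its separable degree over $K'$. Then
\[
  \nu'\le(2g-2)/\sqrt\tau<g-1 .
\]
The separable degree $\nu$ of its image in $\mathcal{C}$ divides $\nu'\deg_s u$. By
Lemma~\ref{l:points},
\[
  \deg_s u\ge\frac{g-3}{4(g-1)}\sqrt{\tau},
\]
which proves the first assertion. If $g-1$ is a prime different from $p$, it divides $\nu$ by
the same lemma, and it does not divide $\nu'$. So it divides $\deg_s u$.
\end{proof}

\begin{remark}
Theorem~\ref{t:general} falls short of non-uniruledness in two ways. It allows unirulings of
large separable degree, and it says nothing about rational curves on the coarse moduli space
which do not lift to the stack. Over $\cc$ the inequality $\kappa\ge\tau\delta$ in the proof
would already contradict \eqref{e:pencil}. Theorem~\ref{t:pencil} shows that in odd
characteristic no bound on $\kappa/\delta$ independent of $g$ can play this role.
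\end{remark}

\end{document}
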